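\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\sP}{\mathsf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\kp}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}

\begin{document}

\title[Optimal propagation of chaos for local time driven jumps]
{Optimal Propagation of Chaos for Brownian Particles with Local Time Driven Jumps and Memory}
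\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Brownian particles on the line that jump at rates given by their exponentially discounted collision local times. Argentieri and \v Zitkovi\'c proved a qualitative mean-field limit for this system when the initial intensities are uniformly integrable. We remove that assumption, as well as the moment condition in their uniqueness theorem. For i.i.d.\ initial conditions, we bound the relative entropy of $k$ out of $N$ trajectories by $C(k/N)^2$, where $C$ depends only on the time horizon and the interaction strength. The resulting total variation rate $k/N$ is optimal for every initial law and every jump law. We also prove a central limit theorem on path space. Finally, for symmetric $\alpha$-stable jumps and integrable initial intensities, the time marginals converge uniformly in time if $\alpha>1$, and fail to do so if $\alpha<1$.
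\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a model, introduced by Argentieri and \v Zitkovi\'c \cite{AZ}, in which Brownian particles on the line become more likely to jump each time they meet. The positions and jump intensities of the $N$ particles satisfy
\begin{equation}\label{sys}
dX^i_t=dB^i_t+\int_E z\,\mu^i(dt,dz),\qquad
d\ld^i_t=-\ld^i_t\,dt+\gamma_N\sum_{j\ne i}d\ell^{i,j}_t .
\end{equation}
The $B^i$ are independent Brownian motions, and $\nu$ is a probability measure on $E=\R\setminus\{0\}$. The jump measures $\mu^i$ have no common jump times and have compensators $\ld^i_t\,dt\,\nu(dz)$. The collision local times are
\[
\ell^{i,j}_t=\lim_{\eps\downarrow0}\frac1{2\eps}\int_0^t 1_{\{|X^i_s-X^j_s|<\eps\}}\,ds .
\]
When $N\gamma_N\to\kp$, a tagged particle should follow the nonlinear system
\begin{equation}\label{nl}
dX_t=dB_t+\int_Ez\,\mu(dt,dz),\qquad
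\ld_t=e^{-t}\ld_0+\kp\int_0^te^{-(t-s)}u(s,X_s)\,ds,
\end{equation}
in which $u(s,\cdot)$ is the density of $X_s$. The main theorem of \cite{AZ} confirms this, without a rate, for exchangeable chaotic initial conditions with uniformly integrable intensities. It gives uniqueness for \eqref{nl} among solutions with locally bounded mean intensity. Rates and fluctuations are left open there, with the comment that entropy methods do not appear to apply directly.

We remove both integrability conditions and answer both questions. For an arbitrary initial configuration, empirical averages are within $O(N^{-1/2})$ of their values under the nonlinear law started from the initial empirical measure. For i.i.d.\ initial conditions, the law of $k\ge2$ trajectories is at total variation distance of exact order $k/N$ from its limit, and the fluctuations are Gaussian. The constants in the upper bounds depend on neither the initial law nor $\nu$. The remaining restriction is the finite time horizon, and we show that it cannot be removed in this generality.

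There are three obstacles. First, with no moment of $\ld_0$, the number of jumps need not be integrable, so estimates that pay for each jump are unavailable. Second, the entropy involves the logarithm of the ratio of two intensities, and the limiting intensity has no positive lower bound. Third, the interaction kernel is unbounded. Together with the second point, this prevents a direct bound on the entropy produced by unobserved particles in terms of a conditional entropy. Section~\ref{ss-heur} describes our way around them.

\medskip

As far as we know, \cite{AZ} is the only earlier work on \eqref{sys}. We use its well-posedness result for the finite system and its Poisson representation. We also adapt its coupling proof of uniqueness, its heat-kernel formula for densities, and its formula for conditional collision local times. The last of these goes back to Sznitman \cite{Szn86}.

Entropy bounds that are uniform in $N$ appear in Ben Arous and Zeitouni \cite{BZ}. Deriving them from exponential moments under the product law is the method of Jabin and Wang \cite{JW}. The rate $(k/N)^2$, and the hierarchy of path-space entropies used in Section~\ref{s-chaos}, are due to Lacker \cite{Lac}. For Markovian systems with bounded mean-field jump kernels, Lim and Zhang \cite{LZ} obtain marginal entropies of order $k/N$. For diffusions with singular drifts, see Hao, Zhang and Zhao \cite{HZZ} and Yu and Gao \cite{YG}. The latter paper treats Coulomb drifts with memory and has the same overall plan as our proof of the sharp rate: moment formulas, a global entropy bound, Lacker's hierarchy, and lower bounds. The second obstacle above does not arise for drift interactions. The form of our limiting covariance is that found by Sznitman \cite{Szn84} and by Shiga and Tanaka \cite{ST} for regular interactions.

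\subsection{Outline}
Section~\ref{s-model} states the results and rewrites the model in terms of counting processes. Section~\ref{s-nl} solves the nonlinear system. Section~\ref{s-bounds} bounds the likelihood ratio of the particle system with respect to independent particles. Section~\ref{s-chaos} derives the rates, Section~\ref{s-fluct} the fluctuations and lower bounds, and Section~\ref{s-long} the long-time results. The appendices contain local-time estimates and a moment inequality.

\subsection{Notation and conventions}
We write $[N]=\{1,\dots,N\}$, $\langle m,F\rangle=\int F\,dm$, $H(\cdot\,|\,\cdot)$ for relative entropy, and $\TV(m,m')=\sup_G|m(G)-m'(G)|$. We fix a horizon $T>0$ and a number $\bar\kp\ge1$ that bounds all the values of $\kp$ and $\kp_N:=N\gamma_N$ under consideration. Unless stated otherwise, the positive constants $c,C$ depend only on $T$, $\bar\kp$ and their subscripts. The exponents $p,q$ are positive integers.

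We use Bernstein's inequality \cite[Theorem 2.10]{BLM} and Rosenthal's inequality \cite[Chapter 15]{BLM}. For independent centered $\zeta_j$ and $p\ge2$, the latter gives
\[
\E\Big|\sum\zeta_j\Big|^p\le(Cp)^p\Big(\big(\textstyle\sum\E\zeta_j^2\big)^{p/2}+\sum\E|\zeta_j|^p\Big).
\]
We also use three facts about nonexplosive counting processes $n^i$ without common jumps, in the filtration generated by them and an initial $\sigma$-field \cite{Jac,Bre}.
\begin{enumerate}[(F1)]
\item Suppose that two laws agree on the initial $\sigma$-field and have intensities $a^i$ and $b^i$, with $b^i$ positive and bounded. Then, up to time $t$, the first is absolutely continuous with respect to the second, with log-density $\sum_i\int_0^t\log(a^i_s/b^i_s)\,dn^i_s-\sum_i\int_0^t(a^i_s-b^i_s)\,ds$.
\item In a smaller filtration to which $n^i$ is adapted, an integrable intensity is replaced by its conditional expectation.
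\item Every square-integrable martingale is its initial value plus integrals of predictable processes against the compensated $n^i$.
\end{enumerate}

\section{The model and its first properties}\label{s-model}

\subsection{Model and main results}
For every $N\ge2$, every $\gamma_N\ge0$ and every law $\eta_N$ of $(X^i_0,\ld^i_0)_{i\in[N]}$, the system \eqref{sys} has a nonexplosive solution, unique in law \cite[Propositions 2.5, 2.7 and 2.8]{AZ}. Let
\[
\Omega_1=D([0,\infty),\R)\times C([0,\infty),\R)\times C([0,\infty),[0,\infty)),
\]
with the Skorokhod and locally uniform topologies, and put
\[
Q_N=\frac1N\sum_{i}\delta_{(X^i,B^i,\ld^i)},\qquad
\hat\eta_N=\frac1N\sum_i\delta_{(X^i_0,\ld^i_0)} .
\]

\begin{definition}\label{d-nl}
A \emph{solution of the nonlinear system} with initial law $\eta$ is a law of $(X,B,\ld)$ on $\Omega_1$ such that, in the augmented canonical filtration:
\begin{enumerate}[(i)]
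\item $(X_0,\ld_0)$ has law $\eta$, and $B$ is a Brownian motion;
\item $X-X_0-B$ is piecewise constant, with finitely many jumps on bounded intervals, and its jump measure has compensator $\ld_t\,dt\,\nu(dz)$;
\item $X_t$ has a jointly measurable density $u(t,\cdot)$ for $t>0$, and \eqref{nl} holds.
\end{enumerate}
\end{definition}

This is \cite[Definition 4.1]{AZ} with its moment condition deleted. We call $\Xi=(X|_{[0,T]},B|_{[0,T]},\ld_0)$ the \emph{trajectory} of a particle.

\begin{theorem}\label{t-main}
Let $\nu$ be any probability measure on $E$.
\begin{enumerate}[(a)]
\item For every law $\eta$ on $\R\times[0,\infty)$ and every $\kp\ge0$, the nonlinear system has exactly one solution $P^{\eta,\kp}$. The map $(\eta,\kp)\mapsto P^{\eta,\kp}$ is weakly continuous.
\item Let $\eta_N$ be arbitrary. Let $\Phi\colon\Omega_1\to[-1,1]$ be measurable, depend only on the paths on $[0,T]$, and be $1$-Lipschitz in $\ld$ for the uniform norm. Then, for every $q$,
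\[
\big\|\langle Q_N-P^{\hat\eta_N,\kp_N},\Phi\rangle\big\|_q\le C_qN^{-1/2}.
\]
If $\kp_N\to\kp$ and $\hat\eta_N\to\eta$ in probability, then $Q_N\to P^{\eta,\kp}$ in probability. In particular, chaos propagates on $\Omega_1$ from every exchangeable chaotic sequence $(\eta_N)$.
\end{enumerate}
Suppose now that $\eta_N=\eta^{\otimes N}$ and $\gamma_N=\kp/N$ with $\kp>0$. Let $P^{N,k}_T$ be the law of $(\Xi^1,\dots,\Xi^k)$, and $P_T$ the law of $\Xi$ under $P^{\eta,\kp}$.
\begin{enumerate}[(a),start=3]
\item For all $1\le k\le N$,
\[
H\big(P^{N,k}_T\,\big|\,P_T^{\otimes k}\big)\le C\frac{k^2}{N^2},\qquad
\TV\big(P^{N,k}_T,P_T^{\otimes k}\big)\le C\frac kN .
\]
\item There are $c_0>0$ and $N_0$, depending on $(\eta,\nu,\kp,T)$, such that
\[
\TV\big(P^{N,k}_T,P_T^{\otimes k}\big)\ge c_0\frac kN\qquad\text{for all }N\ge N_0\text{ and }2\le k\le N.
\]
This bound holds even for the laws of the position paths alone.
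\item For every centered $\phi\in L^2(P_T)$, the sum $N^{-1/2}\sum_i\phi(\Xi^i)$ converges in law to a centered Gaussian variable with variance $\|(I-\cA)^{-1}\phi\|^2$, where $\cA$ is the operator \eqref{opA}.
\end{enumerate}
\end{theorem}

\begin{remark}
The path of $\ld$ cannot be added to $\Xi$ in (c). Indeed, $e^t\ld_t$ has derivative zero almost everywhere in \eqref{sys}, and positive derivative almost everywhere in \eqref{nl}, so the two laws are mutually singular. The intensities are controlled by \eqref{int-rate} instead. If $\kp_N\ne\kp$, then (c) and Remark~\ref{r-kappa} give the total variation bound $Ck(N^{-1}+|\kp_N-\kp|)$.
\end{remark}

The second result concerns unbounded time intervals.

\begin{theorem}\label{t-long}
Let $\eta_N=\eta^{\otimes N}$ and $\gamma_N=\kp/N$ with $\kp>0$. Let $\Delta_{N,k}(t)$ be the total variation distance between the law of $(X^1_t,\dots,X^k_t)$ and that of $k$ independent copies of $X_t$ under $P^{\eta,\kp}$.
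\begin{enumerate}[(a)]
\item If $\nu$ is symmetric $\alpha$-stable with $\alpha<1$, then $\limsup_{t\to\infty}\Delta_{N,1}(t)=1$ for every $N\ge2$ and every $\eta$.
\item If $\nu$ is centered and has a finite moment of some order larger than $1$, and $\E\ld_0<\infty$, then $\sup_{t\ge0}\Delta_{N,k}(t)\to0$ as $N\to\infty$, for every $k$.
\end{enumerate}
\end{theorem}

We do not obtain a rate in (b), and we do not decide uniformity in time for Cauchy jumps or for jumps with nonzero mean.

\subsection{Heuristics}\label{ss-heur}
The jumps caused by the term $e^{-t}\ld_0$ do not depend on the Brownian motions. After conditioning, they only add a deterministic path to the position, and heat-kernel bounds are unaffected. This is why $\ld_0$ needs no moments.

The other jumps occur at a rate $a^i$ in the particle system and at a bounded rate $b^i$ in the limit. For independent particles, every conditional moment of a collision local time is bounded by a multiple of its conditional mean. So $a^i-b^i$ has variance $O(b^i/N)$, which offsets the factor $1/b^i$ in the entropy.

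What remains is the contribution of large ratios $a^i/b^i$. Here we use the symmetry $\ell^{i,j}=\ell^{j,i}$: the total excitation that a particle gives to the others equals the excitation it receives. This replaces a bound on the kernel in Lemmas~\ref{l-exp}(b) and~\ref{l-large}.

\subsection{Types and histories}
A \emph{type} is a quadruple $(\ld_0,\xi,B,S)$. Given $(X_0,\ld_0)$, its last three components are independent:
\begin{itemize}
\item $\xi$ is $X_0$ plus a compound Poisson process with rate $e^{-t}\ld_0$ and jump law $\nu$;
\item $B$ is a Brownian motion;
\item $(S_m)_{m\ge0}$ is a random walk with $S_0=0$ and step law $\nu$.
\end{itemize}
Almost surely, $\xi$ has finitely many jumps in all. A \emph{history} $y$ consists of a type and a nonexplosive counting path $n$. Its position is
\[
X_t(y)=\xi_t+B_t+S_{n_t}.
\]
For almost every pair of types, each of the countably many paths $\xi+B+S_m-\xi'-B'-S'_{m'}$ has a continuous local time at $0$. Piecing these together defines the collision local time $\ell(y,y')$ for all $n,n'$ at once. We set $\ell=0$ for the exceptional pairs, and put
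\[
K_t(y,y')=\int_0^te^{-(t-s)}\,d\ell_s(y,y')=K_t(y',y).
\]
Take $N$ types that are independent given the initial conditions. By thinning independent Poisson measures, construct histories $Y^1,\dots,Y^N$ in which $n^i$ has intensity
\[
a^i_t=\sum_{j\ne i}a^{ij}_t,\qquad a^{ij}_t=\gamma_NK_t(Y^i,Y^j).
\]
Then $X^i=X(Y^i)$ and $\ld^i_t=e^{-t}\ld^i_0+a^i_t$ solve \eqref{sys} in the filtration generated by $(X^i,B^i,\ld^i)_{i\in[N]}$. By the results of \cite{AZ} quoted above, this construction does not explode and has the right law. We write $\bP$, $\E$ and $\|\cdot\|_q$ for the associated probability, expectation and norms. Note that $a^i$ is continuous and $e^ta^i_t$ is nondecreasing.

We use two further filtrations, and $n^i$ has intensity $a^i$ in both. In $(\cG_t)$, all the $\ld_0,\xi,S$ are known at time $0$, while the Brownian motions and Poisson measures are revealed over time. In $(\cF_t)$, the entire types are known at time $0$, and only the counting paths are revealed over time.

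\subsection{A density bound}

\begin{lemma}\label{l-dens}
In a filtration $(\cG_t)$, let $X=\xi+B+V$, where the path $\xi$ is $\cG_0$-measurable and $B$ is a Brownian motion. Suppose that $V$ is adapted and piecewise constant, and that its jumps form a nonexplosive counting process with intensity $a$. For stopping times $\sigma,\tau$ and Borel $G\subseteq\R$, on $\{\sigma<t\}$,
\[
\bP(X_t\in G,\ t<\tau\mid\cG_\sigma)\le|G|\Big((t-\sigma)^{-1/2}
+\E\Big[\int_\sigma^t\frac{a_r1_{\{r<\tau\}}}{\sqrt{t-r}}\,dr\Bigm|\cG_\sigma\Big]\Big).
\]
\end{lemma}

\begin{proof}
Let $\sigma_0=\sigma$, and let $\sigma_1<\sigma_2<\cdots$ be the later jump times of $V$. Almost surely none of these later times equals $t$, so $X_t=\xi_t+B_t+V_{\sigma_k}$ for the last $k$ with $\sigma_k<t$. Given $\cG_{\sigma_k}$, the variable $\xi_t+B_t+V_{\sigma_k}$ is Gaussian with variance $t-\sigma_k$. It therefore lies in $G$ with probability at most $|G|(t-\sigma_k)^{-1/2}$. Sum over all $k$ with $\sigma_k<t\wedge\tau$, and replace the sum over $k\ge1$ by its compensator.
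\end{proof}

\section{The nonlinear system}\label{s-nl}

\subsection{The frozen system}
Put $h_0=(4\bar\kp)^{-2}$, $M_0=4\bar\kp+8\bar\kp^2$, and
\[
\Lambda(t)=(t\wedge h_0)^{-1/2}+2\sqrt{h_0}\,M_0 .
\]
These constants are chosen so that, for all $t,m\ge0$,
\begin{equation}\label{const}
\bar\kp\int_0^te^{-(t-s)}\big((s\wedge h_0)^{-1/2}+2\sqrt{h_0}\,m\big)\,ds\le\tfrac12(M_0+m).
\end{equation}
Let $\cV$ be the set of Borel functions $v$ with $0\le v(t,x)\le\bar\kp\Lambda(t)$. For $v\in\cV$, let $\sP^{\eta,v}$ be the law of the history with initial law $\eta$ whose counting path has intensity
\[
b^v_t(y)=\int_0^te^{-(t-s)}v(s,X_s(y))\,ds\le M_0 .
\]
Lemma~\ref{l-dens}, applied at time $\sigma\vee(t-h_0)$, gives for this process
\begin{equation}\label{cdens}
\bP(X_t\in G\mid\cG_\sigma)\le\Lambda(t-\sigma)|G|\qquad\text{on }\{\sigma<t\}.
\end{equation}
In particular, $X_t$ has a density $u^{\eta,v}(t,\cdot)\le\Lambda(t)$, so $\kp u^{\eta,v}\in\cV$. If $v=\kp u^{\eta,v}$ almost everywhere, the law of $(X,B,e^{-t}\ld_0+b^v_t)$ under $\sP^{\eta,v}$ solves the nonlinear system. The next lemma is the converse.

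\begin{lemma}\label{l-apriori}
Every solution of the nonlinear system satisfies $\|u(t,\cdot)\|_\infty\le\Lambda(t)$ and is obtained in this way, with $v=\kp u$.
\end{lemma}

\begin{proof}
On an extension of the probability space, there is a Poisson measure with intensity $dt\,\nu(dz)\,dr$, independent of $(X_0,\ld_0,B)$, whose atoms with $0<r\le\ld_t$ are the jumps of $X$. This representation is constructed in \cite[Appendices A.2 and D]{AZ}, and the construction uses no integrability of $\ld$.

The atoms with $r\le e^{-t}\ld_0$ define $\xi$. The others, shifted down by $e^{-t}\ld_0$, form a Poisson measure independent of $(\ld_0,\xi,B)$. The process $V=X-\xi-B$ is obtained from it, one jump at a time, by thinning with $a_t=\kp\int_0^te^{-(t-s)}u(s,X_s)\,ds$. So Lemma~\ref{l-dens} applies.

Let $\tau_R=\inf\{t:a_t\ge R\}$ and $m_R=\sup_t\E[a_t;t<\tau_R]\le R$. By Lemma~\ref{l-dens} with $\sigma=(t-h_0)^+$, the measure $\bP(X_t\in\cdot\,,\,t<\tau_R)$ has a density $u_R(t,\cdot)\le(t\wedge h_0)^{-1/2}+2\sqrt{h_0}\,m_R$. Since $u(s,\cdot)$ has integral one,
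\[
\E[u(s,X_s);s<\tau_R]=\int u(s,x)u_R(s,x)\,dx\le\|u_R(s,\cdot)\|_\infty .
\]
By \eqref{const}, $m_R\le(M_0+m_R)/2$, that is, $m_R\le M_0$. As $a$ is continuous, $\tau_R\uparrow\infty$, and the bound on $u$ follows. Finally, given $(\ld_0,\xi,B)$, the marked point process of the jumps of $V$ has the same compensator as that of $S_n$ under $\sP^{\eta,\kp u}$. Hence it has the same law \cite{Jac}.
\end{proof}

\subsection{Existence, uniqueness and continuity}

\begin{proof}[Proof of Theorem~\ref{t-main}(a)]
\emph{Fixed point.} For $v,v'\in\cV$, let $d_t(v,v')=\int_0^t\|v(s,\cdot)-v'(s,\cdot)\|_\infty\,ds$. Run the two frozen systems with the same type and Poisson measure, and let $\tau$ be the first time their counting paths differ. For $s\le\tau$ the intensities differ by at most $d_s(v,v')$, so
\begin{equation}\label{couple}
\bP(\tau\in ds)\le d_s(v,v')\,ds .
\end{equation}
By \eqref{cdens}, for $t\le T$,
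\begin{equation}\label{contr}
\|u^{\eta,v}(t,\cdot)-u^{\eta,v'}(t,\cdot)\|_\infty\le\E[\Lambda(t-\tau);\tau<t]\le Cd_t(v,v').
\end{equation}
Thus $d_t(\kp u^{\eta,v},\kp u^{\eta,v'})\le C\int_0^td_s(v,v')\,ds$. Picard iteration gives a fixed point $v^{\eta,\kp}$ of $v\mapsto\kp u^{\eta,v}$, unique up to null sets. With Lemma~\ref{l-apriori}, this proves existence and uniqueness. Gronwall's lemma also gives
\begin{equation}\label{stab}
d_T(v,v^{\eta,\kp})\le C\,d_T(v,\kp u^{\eta,v}),\qquad v\in\cV .
\end{equation}

\emph{Continuity.} Let $(\eta_k,\kp_k)\to(\eta,\kp)$ and $v=v^{\eta,\kp}$. We couple $\sP^{\eta_k,v}$ with $\sP^{\eta,v}$. Choose initial conditions that converge almost surely. Thin the jumps of $\xi^k$ and $\xi$ from one Poisson measure, so that they coincide for large $k$. Let $B^k=-B$ until $X^k_0+B^k$ meets $X_0+B$, and give them equal increments afterwards. The meeting time tends to $0$. Use the same $S$, and the same Poisson measure for $n^k$ and $n$.

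Fix $\delta\in(0,1)$. Outside an event of probability $2M_0\delta+o(1)$, neither counting path jumps before time $\delta$, and the positions agree from time $\delta$ until the counting paths separate. Separation then occurs at rate at most $\bar\kp\int_0^\delta\Lambda\le C\sqrt\delta$. Since $\delta$ is arbitrary, $(X^k,B^k,\ld^k)\to(X,B,\ld)$ locally uniformly in probability. Moreover, for every $\delta$, the time $\tau_k=\inf\{t\ge\delta:X^k_t\ne X_t\}$ satisfies $\bP(\tau_k\le T)\to0$. As in \eqref{contr},
\[
d_T(u^{\eta_k,v},u^{\eta,v})\le C\sqrt\delta+C\,\bP(\tau_k\le T).
\]
Hence $d_T(v,\kp_ku^{\eta_k,v})\to0$, and \eqref{stab} gives $d_T(v,v^{\eta_k,\kp_k})\to0$. By the coupling \eqref{couple}, replacing $v$ by $v^{\eta_k,\kp_k}$ in the $k$-th system does not change the limit.
\end{proof}

\begin{remark}\label{r-kappa}
By \eqref{stab}, $d_T(v^{\eta,\kp},v^{\eta,\kp'})\le C|\kp-\kp'|$. By \eqref{couple}, the corresponding laws of $\Xi$ are within $C|\kp-\kp'|$ in total variation.
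\end{remark}

\section{Uniform bounds}\label{s-bounds}

\subsection{Setting}
In this section the initial conditions are independent, with arbitrary laws $\eta^1,\dots,\eta^N$, and $\kp=N\gamma_N>0$. Let $\eta=N^{-1}\sum_i\eta^i$ and $v=v^{\eta,\kp}$. Since $\sP^{\eta,v}$ is affine in $\eta$, we may take $v=\gamma_N\sum_ju^{\eta^j,v}$. The reference law of $(Y^1,\dots,Y^N)$ is
\[
\bP^\circ=\bigotimes_i\sP^{\eta^i,v},
\]
with expectation $\E^\circ$ and norms $\|\cdot\|_p^\circ$. Write $b=b^v$ and
\[
b^i_t=b_t(Y^i)=\sum_{j=1}^Nb^{ij}_t,\qquad
b^{ij}_t=\gamma_N\int_0^te^{-(t-s)}u^{\eta^j,v}(s,X^i_s)\,ds\le\frac{M_0}N .
\]
By Lemma~\ref{l-kac}, for $j\ne i$, $t\le T$ and every $p$,
\begin{equation}\label{mom}
\E^\circ[a^{ij}_t\mid Y^i]=b^{ij}_t,\qquad
\E^\circ[(a^{ij}_t)^p\mid Y^i]\le p!\,(C/N)^{p-1}b^{ij}_t .
\end{equation}
Under $\bP^\circ$, we have $u^{\eta^i,v}(s,X^i_s)>0$ for almost every $s$, so $b^i_t>0$ for all $t>0$. This is a property of the type alone, because $e^tb^i_t$ is nondecreasing and $n^i$ vanishes near $0$. So it also holds under $\bP$. By (F1), $\bP\ll\bP^\circ$ on $\cF_t$, with log-density
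\[
L_t=\sum_i\int_0^t\log\frac{a^i_s}{b^i_s}\,dn^i_s-\sum_i\int_0^t(a^i_s-b^i_s)\,ds .
\]
For $a\ge0$, $b>0$ and $x\in\R$, put
\[
\Psi(a,b)=a\log\frac ab-a+b,\qquad\chi_b(x)=\frac{x^2}{b+|x|} .
\]
We have $\chi_b(x)\le\min(|x|,x^2/b)$ and $\chi_b(x+x')\le4\chi_b(x)+4\chi_b(x')$. Moreover,
\begin{equation}\label{elem}
\begin{gathered}
(a-2b)^+\le\chi_b(a-b),\qquad a1_{\{a\ge2b\}}\le4\chi_b(a-b),\\
\Psi(a,b)\le C\chi_b(a-b)+a\log^+\frac a{4b}.
\end{gathered}
\end{equation}
For the last bound, use $\Psi(a,b)\le(a-b)^2/b$ when $a\le4b$. We abbreviate $\Psi^i_t=\Psi(a^i_t,b^i_t)$ and $\chi^i_t=\chi_{b^i_t}(a^i_t-b^i_t)$.

\subsection{Exponential moments}

\begin{lemma}\label{l-exp}
For $0<t\le T$, $i\in[N]$ and $M\ge1$:
\begin{enumerate}[(a)]
\item $\E^\circ\exp(cN\chi^i_t)\le C$ and $\E^\circ[(a^i_t-b^i_t)^2/b^i_t]\le C/N$;
\item $\E^\circ\big[\exp\big(\frac cM\sum_j\Psi^j_t\big);\ \max_ja^j_t\le M\big]\le C$.
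\end{enumerate}
\end{lemma}

\begin{proof}
We omit $t$ from the notation.

(a) Given $Y^i$, the $a^{ij}$ are independent. Their sum has mean $b^i-b^{ii}$, where $(b^{ii})^2\le Cb^i/N$, and variance at most $Cb^i/N$. This gives the second bound. By \eqref{mom} and Bernstein's inequality, for $x\ge1$,
\[
|a^i-b^i|\le C\big(\sqrt{b^ix/N}+x/N\big)
\]
with conditional probability at least $1-2e^{-x}$. On this event $\chi^i\le Cx/N$.

(b) We reveal the particles one at a time. Let
\[
g_i(x)=\int_0^x\log^+\frac r{2b^i}\,dr,\qquad
x_{ij}=\sum_{i<l<j}a^{il},\qquad
G_j=\sum_{i<j}g_i(x_{ij}+a^{ij}).
\]
Each $g_i$ is convex, so
\[
G_j-G_{j-1}\le\sum_{i<j}a^{ij}\log^+\frac{x_{ij}+a^{ij}}{2b^i}.
\]
Let $E_j=\{\sum_{i<j}a^{ij}\le M\}$. Since $a^{ij}=a^{ji}$, this event contains $\{a^j\le M\}$. On $E_j$, the weights $a^{ij}/M$, $i<j$, sum to at most one. Convexity of the exponential then gives
\[
e^{(G_j-G_{j-1})/M}\le1+\frac1M\sum_{i<j}\frac{a^{ij}\big((x_{ij}-2b^i)^++a^{ij}\big)}{2b^i}.
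\]
By \eqref{mom}, the conditional expectation of the right side given $Y^1,\dots,Y^{j-1}$ is at most $e^{D_j/M}$, where
\[
D_j=\sum_{i<j}\frac{b^{ij}}{b^i}\Big((x_{ij}-2b^i)^++\frac CN\Big)
\]
is a function of $Y^1,\dots,Y^{j-1}$. Hence $U=G_N-\sum_jD_j$ satisfies
\[
\E^\circ[e^{U/M};\ \max_ja^j\le M]\le1.
\]
Since $\sum_jb^{ij}=b^i$ and $x_{ij}\le a^i$, \eqref{elem} gives $\sum_jD_j\le C+\sum_i\chi^i$.

Here $G_N=\sum_ig_i(\sum_{j>i}a^{ij})$. Revealing the particles in the opposite order gives $U'$ with the same properties, with $G'_N=\sum_ig_i(\sum_{j<i}a^{ij})$ in place of $G_N$. For $a\ge4b^i$, we have $2g_i(a/2)=a\log(a/4b^i)-a+4b^i$. So \eqref{elem} and the convexity of $g_i$ give
\[
\sum_i\Psi^i\le G_N+G_N'+C\sum_i\chi^i\le U+U'+C+C\sum_i\chi^i .
\]
By (a) and Jensen's inequality, $\E^\circ\exp(c\sum_i\chi^i)\le C$. H\"older's inequality gives (b) with a smaller $c$.
\end{proof}

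\subsection{The likelihood ratio}
If $Z\ge0$ is $\cF_t$-measurable, then $\E e^{Z-L_t}\le\E^\circ e^Z$. Since $Z\le L_t^++(Z-L_t)^+$, it follows that, for every event $G$,
\begin{equation}\label{change}
\E[Z^q;G]\le C_q\big(\E[(L_t^+)^q;G]+\E^\circ e^Z\big).
\end{equation}

\begin{proposition}\label{p-global}
For every $q$ and $t\le T$, $\|L_t^+\|_q\le C_q$.
\end{proposition}

\begin{proof}
Let $q\ge2$, $f(x)=(x^+)^q$ and $\sigma_M=\inf\{t:\max_ia^i_t\ge M\}$.

\emph{Step 1: $\E f(L_{t\wedge\sigma_M})\le e^{C_qM}$ for $M\ge1$.}
Let $\tau=\sigma_M\wedge\inf\{t:L_t\ge R\}$ and $\rho^i=\log(a^i/b^i)$. Up to $\tau$, the intensities are bounded and the jumps of $f(L)$ are bounded below. So $\E f(L_{t\wedge\tau})=\E\int_0^{t\wedge\tau}\Gamma_s\,ds$, where
\[
\Gamma=\sum_i\Big(f'(L)\Psi^i+a^i\big(f(L+\rho^i)-f(L)-f'(L)\rho^i\big)\Big),
\]
and the second term is zero when $a^i=0$. Taylor's formula and the elementary bound $r\log^2r\le C\Psi(r,1)(1+\log^+r)$ give
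\[
\Gamma\le C_q(1+L^+)^{q-1}\sum_i\Psi^i+C_q\sum_i\Psi^i(1+\rho^i)^{q-1}1_{\{\rho^i>2L^+\}} .
\]
On $\{\rho^i>2L^+\}$, the density $e^L$ is at most $e^{\rho^i/2}$. Also,
\[
\Psi(r,1)(1+\log r)^{q-1}\sqrt r\le C_q(r-1)^2\qquad\text{for }r\ge1.
\]
By Lemma~\ref{l-exp}(a), the second sum therefore has expectation at most
\[
C_q\sum_i\E^\circ[(a^i-b^i)^2/b^i]\le C_q.
\]
For the first sum, put $Z_s=\frac cM1_{\{\max_ia^i_s\le M\}}\sum_i\Psi^i_s$. On $\{s<\tau\}$, Young's inequality bounds the first term by $C_qM(1+f(L_s)+Z_s^q)$. By Lemma~\ref{l-exp}(b) and \eqref{change},
\[
\E f(L_{t\wedge\tau})\le C_qM\int_0^t\big(1+\E[f(L_s);s<\tau]\big)\,ds<\infty .
\]
Apply Gronwall's lemma, and then Fatou's lemma as $R\to\infty$.

\emph{Step 2: $\bP(\sigma_M\le T)\le C_\beta e^{-\beta M}$ for all $\beta>0$ and $M\ge0$.}
Since $e^ta^i_t$ is nondecreasing, $\sigma_M\le T$ implies $\max_ia^i_T\ge e^{-T}M$. For $M_1=2e^TM_0$, it then implies $\max_i\chi^i_T\ge M_0/2$, by \eqref{elem}. So Lemma~\ref{l-exp}(a) gives $\bP^\circ(\sigma_{M_1}\le T)\le Ce^{-2cN}$. By Step 1,
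\[
\bP(\sigma_{M_1}\le T)\le e^{cN}\bP^\circ(\sigma_{M_1}\le T)+\bP(L_{T\wedge\sigma_{M_1}}>cN)\le C/N .
\]
On the other hand, Lemma~\ref{l-part} gives $\bP(\sigma_M\le T)\le C_\beta Ne^{-2\beta M}$. For $M\ge M_1$, take the geometric mean of these two bounds. Smaller $M$ are covered by enlarging $C_\beta$.

\emph{Step 3: conclusion.} By the Cauchy--Schwarz inequality,
\[
\E f(L_t)\le\sum_{M=1}^\infty\E[f(L_{t\wedge\sigma_M})^2]^{1/2}\,\bP(\sigma_{M-1}\le T)^{1/2}.
\]
Use Step 1 with exponent $2q$, and Step 2 with $\beta$ large.
\end{proof}

\begin{corollary}\label{c-transfer}
\begin{enumerate}[(a)]
\item If $Z$ is $\cF_T$-measurable, $d\ge1$, and $\|Z\|^\circ_p\le Ap^d$ for all $p$, then $\|Z\|_q\le C_{q,d}A$ for all $q$.
\item For $G\in\cF_T$ and $x>0$, $\bP(G)\le e^x\bP^\circ(G)+C/x$. In particular, convergence to zero in $\bP^\circ$-probability as $N\to\infty$ implies the same under $\bP$.
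\end{enumerate}
\end{corollary}

\begin{proof}
For (a), expanding the exponential gives $\E^\circ\exp(c_d|Z/A|^{1/d})\le2$. Apply \eqref{change} and Proposition~\ref{p-global}. For (b), split $G$ according to whether $L_T\le x$.
\end{proof}

\section{Propagation of chaos}\label{s-chaos}

\subsection{Arbitrary initial conditions}

\begin{proof}[Proof of Theorem~\ref{t-main}(b)]
Condition on the initial configuration. Section~\ref{s-bounds} then applies, with Dirac masses $\eta^i$ and $\eta=\hat\eta_N$. (If $\kp_N=0$, then $\bP=\bP^\circ$ and Corollary~\ref{c-transfer} is trivial.)

Under $\bP^\circ$ and given $Y^i$, the process $W=\sum_{j\ne i}(a^{ij}-b^{ij})$ is a sum of independent centered continuous processes, and $W_0=0$. Since $|K_t-K_s|\le\ell_t-\ell_s+(t-s)K_s$, Lemma~\ref{l-kac} and Rosenthal's inequality give
\[
\|W_t-W_s\|_p^\circ\le Cp^2N^{-1/2}|t-s|^{1/2}.
\]
For $p\ge4$, chaining over dyadic partitions of $[0,T]$ gives
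\[
\big\|\sup_{t\le T}|W_t|\big\|^\circ_p\le Cp^2N^{-1/2}\sum_{m\ge0}2^{m/p-m/2}\le Cp^2N^{-1/2}.
\]
As $|a^i-b^i|\le|W|+M_0/N$, Corollary~\ref{c-transfer} yields
\begin{equation}\label{int-rate}
\big\|\sup_{t\le T}|\ld^i_t-\bar\ld^i_t|\big\|_q\le C_qN^{-1/2},
\qquad\bar\ld^i_t:=e^{-t}\ld^i_0+b^i_t .
\end{equation}
Under $\bP^\circ$, the variables $\Phi(X^i,B^i,\bar\ld^i)$ are independent and bounded, and their average has mean $\langle P^{\hat\eta_N,\kp_N},\Phi\rangle$. Its deviation from the mean has $L^p(\bP^\circ)$ norm at most $CpN^{-1/2}$. Corollary~\ref{c-transfer} and \eqref{int-rate} give the stated bound, uniformly in the initial configuration.

For the usual exponentially weighted metric on $\Omega_1$, stopping at $T$ moves every path by at most $3e^{-T}$. So each bounded Lipschitz function is a uniform limit of multiples of admissible functions $\Phi$. Together with the continuity in (a), this proves the convergence of $Q_N$. For exchangeable systems, chaos is equivalent to convergence in probability of the empirical measures to a constant \cite[Proposition 2.2]{Szn91}. This gives the last claim.
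\end{proof}

\subsection{The entropy hierarchy}
From now on $\eta_N=\eta^{\otimes N}$ and $\gamma_N=\kp/N>0$. We write $\sP=\sP^{\eta,v}$, so that $\bP^\circ=\sP^{\otimes N}$ and $\bP$ is exchangeable. Let $\cF^k_t$ be generated by the first $k$ types and the first $k$ counting paths up to time $t$. Let $F^k_t$ be the density of $\bP$ with respect to $\bP^\circ$ on $\cF^k_t$, and put
\[
H^k_t=\E\log F^k_t=\E^\circ\Psi(F^k_t,1),\qquad H^0_t=0.
\]
Proposition~\ref{p-global} gives $H^k_t\le H^N_T\le C$. By (F1) and (F2),
\begin{equation}\label{hier}
H^k_t=k\int_0^t\E\,\Psi(\hat a_s,b^1_s)\,ds,\qquad\hat a_s=\E[a^1_s\mid\cF^k_s].
\end{equation}
Fix $t\in(0,T]$ and $k<N$, stop all counting paths at $t$, and omit $t$ from the notation. Let $\pi$ be the conditional law of $Y^N$ given $\cF^k$ under $\bP$. The chain rule for entropy gives
\[
h_k:=H^{k+1}-H^k=\E\,H(\pi\,|\,\sP).
\]
By convexity of the entropy, $h_k$ is nondecreasing in $k$. Hence
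\begin{equation}\label{convex}
H^1\le H^k/k\le h_k,\qquad\text{and}\qquad kh_k\le H^{2k}\ \text{ if }2k\le N .
\end{equation}
We fix $m=\lfloor N/k\rfloor$ disjoint subsets $I_1,\dots,I_m$ of $\{2,\dots,N\}$, each of size $k-1$.

\begin{lemma}\label{l-small}
$\E\,\chi_{b^1}(\hat a-b^1)\le C(k/N^2+h_k)$.
\end{lemma}

\begin{proof}
Write $b$ for $b^1$. By exchangeability,
\[
\hat a-b=\frac WN+\frac{N-k}N\,x-\frac bN,
\]
where
\[
W=\sum_{j=2}^k\big(\kp K(Y^1,Y^j)-b\big),\qquad x=\int\kp K(Y^1,y)\,\pi(dy)-b .
\]
The last term contributes $\chi_b(b/N)\le M_0/N^2$.

\emph{Unobserved particles.} By \eqref{mom}, $\log\int e^{\theta(\kp K(Y^1,y)-b)}\,\sP(dy)\le C\theta^2b$ for $|\theta|\le c$. The entropy inequality gives $\theta x\le H(\pi|\sP)+C\theta^2b$. Taking $\theta=c'x/(b+|x|)$ with $c'$ small, we get $\chi_b(x)\le CH(\pi|\sP)$.

\emph{Observed particles.} We have $\chi_b(W/N)=Z/N$ with $Z=W^2/(Nb+|W|)$. We claim that
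\[
\E^\circ[Z^p\mid Y^1]\le(Cp)^{4p}\,k/N\qquad\text{for all }p.
\]
For $p\ge2$, Rosenthal's inequality and \eqref{mom} give
\[
\E^\circ[|W|^p\mid Y^1]\le(Cp)^{2p}\big((kb)^{p/2}+kb\big).
\]
The claim follows from $Z\le W^2/(Nb)$ if $p=1$ or $Nb>1$, and from $Z\le|W|$ otherwise.

Let $Z_l$ be $Z$ with $I_l$ in place of $\{2,\dots,k\}$. Under $\bP^\circ$, these variables are independent given $Y^1$. So Lemma~\ref{l-sum} gives $\|\sum_lZ_l\|_p^\circ\le Cp^5$. By Corollary~\ref{c-transfer} and exchangeability, $m\,\E Z\le C$. Hence $\E\chi_b(W/N)\le Ck/N^2$.
\end{proof}

\subsection{Large ratios}
The next lemma controls the logarithmic term in \eqref{elem}.

\begin{lemma}\label{l-large}
For every $\cF^k$-measurable $\theta\ge0$,
\[
\E[(a^1-2b^1)^+\theta]\le C\big(\eps+H^1+k/N^2\big),\qquad\eps:=\E^\circ[b^1(e^\theta-1)].
\]
\end{lemma}

\begin{proof}
We may assume $\eps<\infty$. By \eqref{elem}, Lemma~\ref{l-exp}(a) and Corollary~\ref{c-transfer},
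\begin{equation}\label{excess}
\|(a^1-2b^1)^+\|_2\le C/N .
\end{equation}

\emph{Step 1: reduction to one particle.} Let $\vartheta(Y^1)=\log\E^\circ[e^\theta\mid Y^1]$. Then $\vartheta\ge0$ and $\int b(e^\vartheta-1)\,d\sP=\eps$. Let $\theta_l$ be $\theta$ with $I_l$ in place of $\{2,\dots,k\}$, and put $Z=(\sum_l\theta_l-m\vartheta(Y^1))^+$. By conditional independence, $\E^\circ e^Z\le2$, so $\|Z\|_2\le C$. Exchangeability and \eqref{excess} give
\[
\E[(a^1-2b^1)^+\theta]\le\E[(a^1-2b^1)^+\vartheta(Y^1)]+\frac C{mN},
\]
and the last term is at most $Ck/N^2$.

\emph{Step 2: decoupling.} Split $[N]$ into sets $I,J$ of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. For $i\in I$, put
\[
\zeta_i=\vartheta(Y^i)\Big(\sum_{j\in J}\kp K(Y^i,Y^j)-2|J|b^i\Big)^+ .
\]
The variable $a^1$ is at most the average of $|J|^{-1}\sum_{j\in J'}\kp K(Y^1,Y^j)$ over the subsets $J'\subseteq\{2,\dots,N\}$ of size $|J|$. By convexity and exchangeability,
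\begin{equation}\label{decouple}
\E[(a^1-2b^1)^+\vartheta(Y^1)]\le\frac1{|I||J|}\,\E\sum_{i\in I}\zeta_i .
\end{equation}
Apply Lemma~\ref{l-sum} given $Y^i$. With \eqref{mom} and $\vartheta^p\le p!\,(e^\vartheta-1)$, it gives
\[
\sum_{i\in I}\E^\circ\zeta_i^p\le(Cp)^{3p}N^2\eps.
\]
Under $\bP^\circ$ and given $(Y^j)_{j\in J}$, the $\zeta_i$ are independent. Their conditional means are at most $\sum_{j\in J}g(Y^j)$, where
\[
g(y')=\int\vartheta(y)\,\kp K(y,y')\,\sP(dy).
\]
A second application of Lemma~\ref{l-sum} gives
\[
\Big\|\Big(\sum_{i\in I}\zeta_i-2|I|\sum_{j\in J}g(Y^j)\Big)^+\Big\|^\circ_p\le Cp^4(N^2\eps)^{1/p}\le Cp^4(1+N^2\eps).
\]
By Corollary~\ref{c-transfer}, the right side of \eqref{decouple} is at most $C(N^{-2}+\eps)+2\E g(Y^1)$.

\emph{Step 3: the linear term.} Young's inequality reads $\vartheta F\le e^\vartheta-1+\Psi(F,1)$. By the symmetry of $K$, integrating either variable of $\kp K$ against $\sP$ gives $b$. Hence
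\[
\E g(Y^1)=\iint\vartheta(y)F^1(y')\,\kp K(y,y')\,\sP(dy)\sP(dy')
\le\eps+\int b\,\Psi(F^1,1)\,d\sP\le\eps+M_0H^1.\qedhere
\]
\end{proof}

\subsection{The optimal rate}

\begin{proof}[Proof of Theorem~\ref{t-main}(c)]
Write $b$ for $b^1$, and put
\[
\theta=\log^+\frac{(1\wedge2F^k)\,\hat a}{4b},\qquad\theta'=\log^+\frac1{2F^k}.
\]
Then $\log^+(\hat a/4b)\le\theta+\theta'$. On $\{\hat a>4b\}$, we have $\hat a\le2\E[(a^1-2b)^+\mid\cF^k]$. Therefore
\[
\E\Big[\hat a\log^+\frac{\hat a}{4b}\Big]\le2\,\E[(a^1-2b)^+(\theta+\theta')].
\]
To the term with $\theta$ we apply Lemma~\ref{l-large}. By \eqref{elem},
\[
\E^\circ[b(e^\theta-1)]\le\tfrac12\E^\circ[F^k\hat a;\hat a>4b]\le2\,\E\chi_b(\hat a-b).
\]
For the term with $\theta'$, note that
\[
\E(\theta')^2=\E^\circ[F^k\log^2(2F^k);F^k<1/2]\le C\,\E^\circ\Psi(F^k,1)=CH^k.
\]
By \eqref{excess}, this term is at most $CN^{-1}\sqrt{H^k}\le C(k/N^2+H^k/k)$. Combining these bounds with \eqref{elem}, \eqref{convex} and Lemma~\ref{l-small}, we obtain
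\[
\E\Psi(\hat a,b)\le C(k/N^2+h_k).
\]
By \eqref{hier} and \eqref{convex}, for $k\le N/2$,
\[
H^k_t\le C\frac{k^2}{N^2}+C\int_0^tH^{2k}_s\,ds .
\]
For $k>N/2$, we already have $H^k_t\le C\le4Ck^2/N^2$. So the bounded function $D_t=\max_kN^2k^{-2}H^k_t$ satisfies $D_t\le C+C\int_0^tD_s\,ds$, and $D_T\le C$. The first $k$ trajectories are $\cF^k_T$-measurable, which gives the entropy bound. Pinsker's inequality gives the other bound.
\end{proof}

\section{Fluctuations and optimality}\label{s-fluct}

\subsection{The linearized operator}
We also write $(\cF_t)$ for the filtration of a single history. Let $\mathcal H$ be the space of centered $\cF_T$-measurable elements of $L^2(\sP)$, with norm $\|\cdot\|$. It contains the centered elements of $L^2(P_T)$. By (F3), each $\psi\in\mathcal H$ has the form
\begin{equation}\label{rep}
\psi=\psi_0+\int_0^TD_t\psi\,(dn_t-b_t\,dt),\qquad
\|\psi\|^2=\|\psi_0\|^2+\int\!\!\int_0^T(D_t\psi)^2b_t\,dt\,d\sP,
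\end{equation}
where $\psi_0$ is a function of the type and $D\psi$ is predictable. Define
\begin{equation}\label{opA}
G_\psi(y,y')=\int_0^TD_t\psi(y)\big(\kp K_t(y,y')-b_t(y)\big)\,dt,\qquad
\cA\psi(y')=\int G_\psi(y,y')\,\sP(dy).
\end{equation}
By \eqref{mom}, $\iint G_\psi^2\,d\sP\,d\sP\le C\|\psi\|^2$ and $\int G_\psi(y,y')\,\sP(dy')=0$. So $\cA$ is a bounded operator on $\mathcal H$.

\begin{lemma}\label{l-volterra}
$\|\cA^m\|^2\le(CT)^m/m!$ for all $m$. In particular, $I-\cA$ is invertible.
\end{lemma}

\begin{proof}
For $\phi\in\mathcal H$, let $\beta_t(y)=\int(\kp K_t(y,y')-b_t(y))\phi(y')\,\sP(dy')$. By \eqref{rep},
\[
\cA^*\phi=\int_0^T\frac{\beta_t}{b_t}\,(dn_t-b_t\,dt).
\]
Let $\mathsf E_t$ denote conditional expectation given $\cF_t$ under $\sP$. Since $K_t(y,\cdot)$ is $\cF_t$-measurable, \eqref{mom} gives $\beta_t^2\le Cb_t\|\mathsf E_t\phi\|^2$. Hence $\|\mathsf E_t\cA^*\phi\|^2\le C\int_0^t\|\mathsf E_s\phi\|^2\,ds$, and the claim follows by iteration.
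\end{proof}

\subsection{The central limit theorem}

\begin{proof}[Proof of Theorem~\ref{t-main}(e)]
Let $\psi=(I-\cA)^{-1}\phi$, $D^i_t=D_t\psi(Y^i)$ and
\[
M_t=\sum_i\int_0^tD^i_s\,(dn^i_s-a^i_s\,ds).
\]
We have $a^i-b^i=N^{-1}\sum_{j\ne i}(\kp K(Y^i,Y^j)-b^i)-b^i/N$. So \eqref{rep} gives, almost surely under $\bP^\circ$ and hence under $\bP$,
\[
\sum_i\phi(Y^i)=\sum_i\psi_0(Y^i)+M_T+R_N,
\]
where
\[
R_N=\frac1N\sum_{i\ne j}\big(G_\psi(Y^i,Y^j)-\cA\psi(Y^j)\big)
-\frac1N\sum_i\Big(\cA\psi(Y^i)+\int_0^TD^i_tb^i_t\,dt\Big).
\]
The kernel in the double sum is centered in each variable. So $R_N$ is bounded in $L^2(\bP^\circ)$, and $N^{-1/2}R_N\to0$ in $\bP$-probability by Corollary~\ref{c-transfer}(b).

Under $\bP$, $M$ is a locally square-integrable $(\cF_t)$-martingale with bracket $\sum_i\int_0^t(D^i_s)^2a^i_s\,ds$. By \eqref{mom}, $\E^\circ[|a^i_t-b^i_t|\mid Y^i]\le\min(2b^i_t,CN^{-1/2})$. Dominated convergence and the law of large numbers then give
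\[
\frac1N\langle M\rangle_t\longrightarrow\int\!\!\int_0^t(D_s\psi)^2b_s\,ds\,d\sP
\]
in $\bP^\circ$-probability. Since $\E^\circ[a^i_t\mid Y^i]\le b^i_t$, the Lindeberg sum
\[
\frac1N\sum_i\int_0^T(D^i_t)^21_{\{|D^i_t|>\delta\sqrt N\}}\,a^i_t\,dt
\]
tends to zero in $L^1(\bP^\circ)$ for every $\delta>0$. By Corollary~\ref{c-transfer}(b), both limits hold in $\bP$-probability.

Under $\bP$, the $\psi_0(Y^i)$ are i.i.d.\ and centered. Reveal the types one at a time, and then run $M$. This defines a single martingale, to which the martingale central limit theorem \cite[Section VIII.3]{JS} applies. By \eqref{rep}, the limiting variance is $\|\psi\|^2$.
\end{proof}

\subsection{The lower bound}
Let $\mathcal X\subseteq\mathcal H$ be the closed subspace of functions of the position path on $[0,T]$. We first show that the interaction always changes some limiting variance.

\begin{lemma}\label{l-nontrivial}
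There is a bounded $\phi\in\mathcal X$ with $\|(I-\cA)^{-1}\phi\|\ne\|\phi\|$.
\end{lemma}

\begin{proof}
Since $K$ depends only on the positions, $\cA$ maps into $\mathcal X$. By Lemma~\ref{l-volterra}, $I-\cA$ is invertible on $\mathcal X$. If the claim failed, this restriction would be orthogonal, because bounded functions are dense. Then $\cA|_{\mathcal X}$ would be normal with spectral radius zero, and so would vanish. We show that it does not.

Let $G$ be the event that $X$ has no jump in $(0,T]$, and let $\psi=1_G-\sP(G)$. Then $D_t\psi=-\pi_t$, where $\pi_t=\sP(G\mid\cF_{t-})$. So $\cA\psi=\int\Gamma\,d\sP-\Gamma$, with
\[
\Gamma(y')=\int\!\!\int_0^T\pi_t(y)\,\kp K_t(y,y')\,dt\,\sP(dy).
\]
Since $\sP(G)>0$ and $b>0$, the function $\Gamma$ has positive mean. On the other hand,
\[
0\le\Gamma\le\int_0^Tb_t\,dt\le\kp T\int_0^Tu(s,X_s)\,ds.
\]
It remains to show that the last integral is arbitrarily small with positive probability.

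Given the type, $n_T=0$ has probability at least $e^{-M_0T}$, so we may replace $X$ by $\xi+B$. For any path $x$,
\[
\frac1R\int_0^R\!\!\int_0^Tu(s,x_s+rs)\,ds\,dr\le\int_0^T\Big(\frac1{Rs}\wedge\Lambda(s)\Big)ds,
\]
and the right side tends to zero as $R\to\infty$. So, for each $\delta>0$, there is $r$ such that $\int_0^Tu(s,\xi_s+B_s+rs)\,ds<\delta$ with positive probability. By the Cameron--Martin theorem, the same is true for $r=0$. Thus $\Gamma$ is not constant, and $\cA\psi\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}(d)]
Take $\phi$ from Lemma~\ref{l-nontrivial}, and let constants depend on it. Put $\phi_i=\phi(Y^i)$ and $\delta=\|(I-\cA)^{-1}\phi\|^2-\|\phi\|^2\ne0$. By Corollary~\ref{c-transfer}, $N^{-1/2}\sum_i\phi_i$ is bounded in $L^4(\bP)$. So part (e) gives
\[
\E\phi_1^2+(N-1)\E[\phi_1\phi_2]\to\|(I-\cA)^{-1}\phi\|^2 .
\]
By (c), $\E\phi_1^2\to\|\phi\|^2$. Hence $N\E[\phi_1\phi_2]\to\delta$.

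Let $U=k^{-1}\big((\sum_{i\le k}\phi_i)^2-\sum_{i\le k}\phi_i^2\big)$. Then $\E^\circ U=0$. For large $N$ and all $2\le k\le N$,
\[
|\E U|=(k-1)|\E[\phi_1\phi_2]|\ge\frac{|\delta|k}{4N}.
\]
Rosenthal's inequality and Corollary~\ref{c-transfer} give $\E^\circ U^4+\E U^4\le C$.

Let $f$ be the density of the law of the first $k$ position paths with respect to its limit. By (c), $\E^\circ(\sqrt f-1)^2\le H^k_T\le Ck^2/N^2$. The Cauchy--Schwarz inequality then gives $\E^\circ[U^2|f-1|]\le Ck/N$. Since $|U|\le R+U^2/R$ for every $R>0$,
\[
\frac{|\delta|k}{4N}\le\E^\circ\big[|U||f-1|\big]\le R\,\E^\circ|f-1|+\frac{Ck}{RN}.
\]
Choosing $R=8C/|\delta|$ completes the proof.
\end{proof}

\section{Long times}\label{s-long}

In this section, constants may depend on $\eta,\nu,\kp$, but not on time. The bounds $b\le M_0$ and Lemma~\ref{l-part} hold on all of $[0,\infty)$.

\subsection{Heavy tails}
In the finite system, a long jump isolates a particle, which then stops jumping. In the limit, a particle always meets some density and keeps being excited.

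\begin{proof}[Proof of Theorem~\ref{t-long}(a)]
Fix $\frac12<\beta_1<\beta_2<\beta_3<\frac1{1+\alpha}$, and put $r=t^{\beta_1}$, $x=t^{\beta_2}$ and $R=t^{\beta_3}$. We call an event \emph{likely} if its probability tends to $1$ as $t\to\infty$. For each particle, $\sup_{s\le t}|\xi_s+B_s|\le r$ is likely.

We view $S$ as a symmetric stable process observed at integer times. We need two consequences of $\alpha<1$. First, $\bP(|S_m|\le2R)\le1\wedge CRm^{-1/\alpha}$, so
\begin{equation}\label{visits}
\E\,\#\{m:|S_m|\le2R\}\le CR^\alpha .
\end{equation}
Second, for small $\eps$, the process hits $[1-\eps,1+\eps]$ with probability at most $C\eps^{1-\alpha}$. Indeed, its Green function is $c|z|^{\alpha-1}$. So the expected time spent in $[1-2\eps,1+2\eps]$ is at most $C\eps$, while after such a hit it is at least $c\eps^\alpha$.

\emph{The limit.} Let $V_s=S_{n_s}$. By \eqref{visits}, the expected number of jumps of $n$ made from $\{|V|\le2R\}$ satisfies
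\[
\E\int_0^\infty b_s1_{\{|V_s|\le2R\}}\,ds\le CR^\alpha.
\]
Given $\cG_s$, $n$ has no jump in $(s,s+1]$ with probability at least $e^{-M_0}$. Inserting the definition of $b$, we get
\[
\int_0^t\E[u(s,X_s);|V_s|\le2R]\,ds\le CR^\alpha.
\]
Let $G_s=\{|X_s|\le R,\ |\xi_s+B_s|\le R\}\subseteq\{|V_s|\le2R\}$. The measure $\bP(X_s\in\cdot\,,G_s)$ has a density that is at most $u(s,\cdot)$ and vanishes outside $[-R,R]$. By the Cauchy--Schwarz inequality, $\E[u(s,X_s);G_s]\ge\bP(G_s)^2/(2R)$. Hence
\[
\int_0^t\bP(G_s)^2\,ds\le CR^{1+\alpha}=o(t).
\]
So there are deterministic times $s(t)\in[t/2,t]$ such that $|X_{s(t)}|>R$ is likely.

\emph{The particles.} Let $m_*$ be the first $m$ with $|S^1_m|>x$. Put $\zeta=S^1_{m_*}$ and $J=\lceil t^{\alpha/2}\rceil$. By scaling, $m_*/x^\alpha$ and $\zeta/x$ are tight. The following events are therefore likely:
\begin{enumerate}[(i)]
\item $|\zeta|\le R/2$;
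\item $\max_{m\le J}|S^1_{m_*+m}-\zeta|\le r$;
\item no walk $S^j$ with $j\ne1$ ever visits $[\zeta-4r,\zeta+4r]$.
\end{enumerate}
For (iii), independence and scaling bound the probability of failure by $CN(r/x)^{1-\alpha}$. So it is likely that, up to time $t$, particle $1$ is at distance at least $r$ from all the others whenever $m_*\le n^1\le m_*+J$.

Let $\tau$ be the time at which $n^1$ reaches $m_*$, and $\tau'$ the first time after $\tau$ at which $\sum_j\ell^{1,j}$ increases. On $[\tau,\tau']$, we have $a^1_s=e^{-(s-\tau)}a^1_\tau$. Given $\cG_\tau$, the expected number of jumps of $n^1$ in $(\tau,\tau']$ is thus at most $a^1_\tau$. By Lemma~\ref{l-part} at integer times and the monotonicity of $e^sa^1_s$, the event $\sup_{s\le t}a^1_s\le\log t$ is likely. So, by Markov's inequality, the probability that $\tau\le t$ and $n^1$ has $J$ jumps in $(\tau,\tau']$ tends to zero.

It follows that $n^1_t<m_*+J$ is likely, and hence so is $\sup_{s\le t}|X^1_s|\le|\zeta|+2r\le R$. Therefore $\Delta_{N,1}(s(t))\to1$.
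\end{proof}

\subsection{Centered jumps}

\begin{proof}[Proof of Theorem~\ref{t-long}(b)]
Let $\nu$ have a moment of order $1+2\delta$, with $0<\delta<\frac12$. The argument applies both to the particle system and to independent copies of the limit, with constants independent of $N$. The function $m(s)=\E\ld^1_s$ is bounded. We first show that
\begin{equation}\label{decay}
m(t)\le C(1+t)^{-1/2}.
\end{equation}
Let $p_r$ be the centered Gaussian density of variance $r$, and put
\[
q_r(x)=\int\big(p_{2r}(x+z)-p_{2r}(x)\big)\,\nu(dz).
\]
Since $\nu$ is centered, Taylor's formula gives
\begin{equation}\label{qbound}
\|q_r\|_\infty\le C\min(r^{-1/2},r^{-1-\delta}),\qquad\|q_r\|_{L^1}\le Cr^{-1/2-\delta}.
\end{equation}
We have $2\int_0^Rp_{2r}\,dr=p_{2R}*|\cdot|-|\cdot|$. The derivative of $p_{2R}*|\cdot|$ is bounded by $1$ and tends to zero pointwise as $R\to\infty$. So, by Jensen's inequality,
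\begin{equation}\label{sign}
\int_0^\infty q_r(x)\,dr=-\frac12\int(|x+z|-|x|)\,\nu(dz)\le0 .
\end{equation}
Let $Z=X^1-X^2$. It\^o's formula for the backward heat flow, as in \cite[Lemma 4.2]{AZ}, shows that $Z_r$ has a continuous density bounded by $C(1+r^{-1/2})$. By exchangeability, its value at $0$ is
\[
\rho(r)=\E p_{2r}(Z_0)+2\int_0^r\E[\ld^1_s\,q_{r-s}(Z_s)]\,ds .
\]
Fatou's lemma, applied to the occupation times defining $\ell^{1,2}$, gives
\[
m(s)\le e^{-s}m(0)+\kp\,\E K_s(Y^1,Y^2)\le e^{-s}m(0)+\kp\int_0^se^{-(s-r)}\rho(r)\,dr.
\]
For $h\ge2$ and $t\in\R$, put
\[
e_h(t)=e^{-|t|/h},\qquad w(t)=(1+|t|/h)^{-1/2},\qquad\tilde m(t)=\int_0^\infty e_h(s-t)m(s)\,ds.
\]
The bound on $m$ and the formula for $\rho$ give
\[
\tilde m(t)\le C_hw(t)+4\kp\int_0^\infty\E\Big[\ld^1_s\int_0^\infty e_h(s+r-t)\,q_r(Z_s)\,dr\Big]ds .
\]
By \eqref{sign}, the inner integral does not decrease if we subtract $e_h(s-t)$ from $e_h(s+r-t)$. Also, $|e_h(a+r)-e_h(a)|\le(1\wedge\frac rh)(e_h(a+r)+e_h(a))$. Hence $\tilde m\le C_hw+\mathcal T\tilde m$, where
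\[
\mathcal Tf(t)=C\int_0^\infty\Big(1\wedge\frac rh\Big)r^{-1-\delta}\big(f(t)+f(t-r)\big)\,dr
\]
and $C$ does not depend on $h$. Substituting $r=hr'$ gives $\mathcal T1\le Ch^{-\delta}$. Splitting the integral at $|t-r|=|t|/2$ gives, in the same way, $\mathcal Tw\le Ch^{-\delta}w$. Fix $h$ so that both factors are at most $\frac12$. Since $\tilde m$ is bounded, iteration gives $\tilde m\le2C_hw$. As $e^sm(s)$ is nondecreasing, $m\le C\tilde m$, and \eqref{decay} follows.

Now apply It\^o's formula to the backward heat flow of a bounded smooth function on $\R^k$. By \eqref{qbound} and \eqref{decay}, the laws of $(X^i_t)_{i\le k}$ and $(X^i_0+B^i_t)_{i\le k}$ are at total variation distance at most
\[
Ck\int_0^tm(s)(t-s)^{-1/2-\delta}\,ds\le Ckt^{-\delta}.
\]
The second law is the same for the particles and for the limit. So $\sup_{t\ge T}\Delta_{N,k}(t)\le CkT^{-\delta}$ for all $N$. On $[0,T]$, use Theorem~\ref{t-main}(c). Let $N\to\infty$, and then $T\to\infty$.
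\end{proof}

\appendix

\section{Local-time estimates}

Both lemmas use the moment argument of Kac and Khasminskii \cite{Kha}. Let $f\ge0$ be progressively measurable, with $\E[\int_s^tf_r\,dr\mid\cG_s]\le A$ for all $s\le t$. Ordering the time variables and conditioning successively gives
\begin{equation}\label{khas}
\E\Big[\Big(\int_0^tf_r\,dr\Big)^p\Bigm|\cG_0\Big]\le p!\,A^{p-1}\,\E\Big[\int_0^tf_r\,dr\Bigm|\cG_0\Big].
\end{equation}

\begin{lemma}\label{l-kac}
Let $v\in\cV$, and let $Y,Y'$ be independent with laws $\sP^{\eta,v}$ and $\sP^{\eta',v}$. For $s\le t\le T$ and every $p$,
\begin{gather*}
\E[K_t\mid Y]=\int_0^te^{-(t-r)}u^{\eta',v}(r,X_r)\,dr,\qquad
\E[K_t^p\mid Y]\le p!\,C^{p-1}\E[K_t\mid Y],\\
\E[(\ell_t-\ell_s)^p\mid Y]\le p!\,(C\sqrt{t-s})^p,
\end{gather*}
where $K=K(Y,Y')$ and $\ell=\ell(Y,Y')$.
\end{lemma}

\begin{proof}
Condition on $Y$, and let $f^\eps_r=(2\eps)^{-1}1_{\{|X_r-X'_r|<\eps\}}$. By \eqref{cdens} for $Y'$, the conditional mean of $\int_s^tf^\eps_r\,dr$ given the past at time $s$ is at most $\int_0^{t-s}\Lambda\le C\sqrt{t-s}$. So \eqref{khas} gives both moment bounds for the occupation-time approximations, uniformly in $\eps$. These approximations converge almost surely, hence in every $L^p$, and the bounds pass to the limit.

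The conditional mean of $f^\eps_r$ is the average of $u^{\eta',v}(r,\cdot)$ over $(X_r-\eps,X_r+\eps)$. It is at most $\Lambda(r)$. Since $X_r$ has a density, it converges almost surely to $u^{\eta',v}(r,X_r)$, by Lebesgue's differentiation theorem. This gives the identity.
\end{proof}

\begin{lemma}\label{l-part}
For every $\beta>0$, we have $\sup_{t\ge0}\E e^{\beta a^i_t}\le C_\beta$, where $C_\beta$ depends only on $\beta$ and $\bar\kp$.
\end{lemma}

\begin{proof}
The intensity $a^i_t$ is at most $\bar\kp$ times the average of $K_t(Y^i,Y^j)$ over $j\ne i$. By Jensen's inequality, it suffices to bound all exponential moments of these variables. Let $\tau$ be the first time some $\ell^{i,j}$ reaches $R$, and put
\[
K^{ij}_t=\int_0^{t\wedge\tau}e^{-(t-s)}\,d\ell^{i,j}_s,\qquad
A=\sup_{t}\max_{i\ne j}\E e^{\beta K^{ij}_t}\in[1,\infty).
\]
Choose $h\le1$ so that $\eps:=12\beta\sqrt h\le\min(\frac12,\frac\beta{8\bar\kp})$. Fix $t,i,j$, and let $w(s)=e^{-(t-s)}$. Let $0=\sigma_0<\sigma_1<\cdots$ list the multiples of $h$ and the jump times of $n^i+n^j$.

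On $[\sigma_k,\sigma_{k+1})$, the difference $X^i-X^j$ is a $\cG_{\sigma_k}$-measurable path plus a Brownian motion of variance $2$. Apply \eqref{khas} to the occupation times of this process over a time $h$. It shows that $\zeta_k=\ell^{i,j}_{\sigma_{k+1}}-\ell^{i,j}_{\sigma_k}$ satisfies $\E[\zeta_k^p\mid\cG_{\sigma_k}]\le p!\,h^{p/2}$. Hence, on $\{\sigma_k<t\}$,
\[
\E\big[e^{6\beta w(\sigma_k)\zeta_k}\bigm|\cG_{\sigma_k}\big]\le\big(1-\tfrac12\eps w(\sigma_k)\big)^{-1}\le e^{\eps w(\sigma_k)} .
\]
With sums over $\sigma_k<t\wedge\tau$, we have $K^{ij}_t\le3\sum w(\sigma_k)\zeta_k$ and $\sum w(\sigma_k)\le2/h+J$, where $J=\int_0^{t\wedge\tau}w\,d(n^i+n^j)$. Multiplying the conditional bounds gives $\E e^{2\beta K^{ij}_t-\eps J}\le e^{2\eps/h}$. So
\[
\E e^{\beta K^{ij}_t}\le e^{\eps/h}(\E e^{\eps J})^{1/2}.
\]
Since $e^{2\eps w}-1\le4\eps w$, the exponential supermartingale of $2\eps J$ and the Cauchy--Schwarz inequality give
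\[
(\E e^{\eps J})^2\le\E\exp\Big(4\eps\int_0^{t\wedge\tau}w(s)(a^i_s+a^j_s)\,ds\Big)\le A .
\]
The last step is Jensen's inequality, using $\int_0^tw\le1$ and $8\eps\bar\kp\le\beta$. Thus $A\le e^{\eps/h}A^{1/4}$, which bounds $A$ independently of $R$. Let $R\to\infty$.
\end{proof}

\section{A moment inequality}

The following is a one-sided variant of Rosenthal's inequality.

\begin{lemma}\label{l-sum}
For finitely many independent integrable variables $\zeta_i\ge0$ and every $p$,
\[
\Big\|\Big(\sum\zeta_i-2\sum\E\zeta_i\Big)^+\Big\|_p\le Cp\Big(\sum\E\zeta_i^p\Big)^{1/p},
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $A=(\sum\E\zeta_i^p)^{1/p}$, which we may assume to lie in $(0,\infty)$. Since $e^x\le1+2x$ on $[0,1]$,
\[
\E\exp\Big(\frac1A\Big(\sum\zeta_i\wedge A-2\sum\E\zeta_i\Big)\Big)\le1.
\]
So the positive part of $\sum\zeta_i\wedge A-2\sum\E\zeta_i$ has $L^p$ norm at most $pA$. The number $J$ of indices with $\zeta_i>A$ is a sum of independent indicators with $\E J\le1$, so $\E e^J\le e^2$. By H\"older's inequality and independence,
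\[
\E\Big(\sum\zeta_i1_{\{\zeta_i>A\}}\Big)^p\le\sum\E[J^{p-1}\zeta_i^p]\le A^p\,\E(1+J)^{p-1}\le(CpA)^p .
\]
Adding the two parts proves the lemma.
\end{proof}

\end{document}
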